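\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{d_{\mathrm{KL}}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\eps}{\epsilon}

\title{Self-Fulfilling Forecasts and the Hardness of Computing\\ Nonstationary Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
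We prove that computing an approximate equilibrium of a two-player turn-based stochastic game is \PPAD-hard even when the players may condition on a finite-state public signal, such as a periodic clock or a Markov sunspot. Hardness was known for stationary policies, and dropping stationarity is the standard way around it. We show that this remedy requires a number of signal states polynomial in the horizon $1/(1-\gamma)$. For clocks the requirement is linear, which backward induction meets up to a logarithmic factor. We also obtain hardness at any fixed discount factor, and for perfect public equilibria played by arbitrary finite automata.

The proofs adapt the multi-scale entropy argument that Anagnostides, Daskalakis, Farina, Golowich, Sandholm, and Zhang introduced for fixed sets. We make the players act on forecasts of each other's behavior at many time scales. A small signal cannot keep all of these forecasts in motion, and a forecast that has stopped moving reveals a fixed point.
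\end{abstract}

\section{Introduction}

\emph{Stochastic games}, introduced by Shapley~\cite{Sha53}, are the basic model of strategic interaction over time, and the setting for most of the theory of multi-agent reinforcement learning. Every finite discounted game has a \emph{stationary} equilibrium, in which behavior depends only on the current state~\cite{Fin64}. Finding one is another matter. The problem is \PPAD-hard for turn-based games~\cite{DGZ23,JMS23}, even with two players and with constant discount factor and accuracy~\cite{DGZ23}. Correlating the players' actions does not help, because only one player moves at a time.

What does help is to let behavior depend on time. Write $H=1/(1-\gamma)$ for the horizon of a game with discount factor $\gamma$. Backward induction over $O(H\log(1/\eps))$ steps gives an $\eps$-equilibrium for the start of play, and this underlies the positive results of~\cite{DGZ23,JMS23}. The resulting policy has two drawbacks. It stores a separate decision rule for every step, so it is exponentially large when $\gamma$ is written in binary. It also expires: near the last step it need not be an equilibrium of the infinite game. There are established proposals between these two extremes. Zinkevich, Greenwald, and Littman~\cite{ZGL05} observed that value iteration often enters a loop, and proposed the resulting \emph{cyclic equilibria} as an alternative to stationary ones. Economists have long allowed play to depend on a payoff-irrelevant public Markov chain, or \emph{sunspot}~\cite{Aza81,CS83}. To our knowledge, the complexity of these notions has remained open. How much nonstationarity does it take to make equilibria tractable?

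\subsection{Our results}

We use a model that contains both proposals. A \emph{device} is a Markov chain with $K$ states that runs alongside the game, is visible to everyone, and ignores the play. A policy may depend on the states of the game and of the device. Stationary policies are the case $K=1$. A deterministic device is a \emph{clock}; clocks describe both cyclic policies and the output of backward induction. An equilibrium is \emph{perfect} if it is an equilibrium from every game state and device state. All of our results hold for coarse correlated equilibria, and therefore also for correlated and Nash equilibria.

Our reductions receive the budget $K$ as an input, in binary, and the size of the game grows only with $\log K$. Thus $K$ may be any polynomial in the size of the game, or far larger.

\begin{maintheorem}[Hardness in turn-based games]\label{th:turn}
There are absolute constants $C,\eps_0>0$ such that, for every $K\ge2$ and every horizon $H\ge K^C$, each of the following is \PPAD-hard to compute with a device of at most $K$ states:
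\begin{enumerate}[label=(\roman*)]
\item an $\eps_0$-perfect equilibrium;
\item an $(\eps_0/|S|)$-equilibrium from a single initial state, where $S$ is the state set of the game.
\end{enumerate}
This holds in two-player turn-based games with at most two actions per state. If the device must be a clock, then $H\ge CK$ suffices.
\end{maintheorem}

Part (ii) concerns exactly the notion that backward induction computes. Unless \PPAD{} is tractable, the number of device states needed for efficient computation is therefore $H^{\Theta(1)}$, and for clocks it is $\Theta(H)$, up to the factor $\log(1/\eps)$. When $\gamma$ is given in binary, both problems are hard with no restriction on the size of the device (Remark~\ref{rem:unbounded}). Part (i) also holds for undiscounted games with terminal payoffs (Remark~\ref{rem:undiscounted}).

A long horizon can be traded for high accuracy if the players move simultaneously.

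\begin{maintheorem}[Hardness at a fixed discount factor]\label{th:fixed}
For every rational $\gamma\in(0,1)$ there is a constant $C$ such that, for every $K\ge2$, computing a $K^{-C}$-perfect equilibrium with a device of at most $K$ states is \PPAD-hard. This holds in two-player games with discount factor $\gamma$ and two actions per player, in which only one player affects the transitions.
\end{maintheorem}

In particular, the exact cyclic correlated equilibria of~\cite{ZGL05} are \PPAD-hard to find at every fixed discount factor, whatever their period.

Our last result removes the assumption that the device ignores the play. When actions are unobserved, the usual solution concept is \emph{perfect public equilibrium}~\cite{APS90,FLM94}, in which behavior may depend on the whole public history.

\begin{maintheorem}[Hardness of perfect public equilibria]\label{th:public}
For every rational $\gamma\in(0,1)$ there is a constant $C$ such that, for every $K\ge2$, computing a $(K^{-C}/n)$-perfect public equilibrium played by an automaton with at most $K$ states is \PPAD-hard. This holds in $n$-player games with discount factor $\gamma$, two unobserved actions per player, and one nonabsorbing state, even when the automaton may randomize publicly and correlate the players' actions.
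\end{maintheorem}

The stage games in Main Theorem~\ref{th:public} are polymatrix games, whose correlated equilibria can be computed in polynomial time~\cite{PR08}. In all three theorems, then, each stage is easy and the difficulty comes from time.

These results have limits. The exponent $1/C$ for randomized devices is tiny, and we do not know its best value. We do not settle the complexity of perfect equilibria when $H$ and $1/\eps$ are fixed and $K$ may be a large polynomial. The theorems concern explicitly listed public devices, and the two-player results do not cover strategies that punish observed deviations.

\subsection{Technical overview}

We sketch the proof of Main Theorem~\ref{th:turn}(i). We reduce from a circuit in which each node must be close to $1$ or to $0$ when an affine function of its two inputs is clearly positive or clearly negative. In the known reductions for stationary policies, a node becomes a state at which one player compares a fixed payoff with the other player's behavior at the next state. A device defeats this construction. Today's behavior has to respond only to tomorrow's, so the policy can follow an orbit of the circuit without ever solving it.

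We therefore insert a random delay before the comparison pays off. Let $A_s$ be a geometric random variable with $\Pr[A_s=k]=s(1-s)^{k-1}$ for $k\ge1$. If the device has transition matrix $P$, its law after this delay is given by
\begin{equation}\label{eq:R}
R_s=\E\, P^{A_s}=sP\,(I-(1-s)P)^{-1}.
\end{equation}
Let $x(m)$ be the players' behavior in device state $m$. They now respond to the \emph{forecast} $y(m)=(R_sx)(m)$. If the forecast is nearly constant, then the behavior responds to that constant, and the forecast is an average of the responses. It thus solves the circuit. For a clock, one sufficiently long delay makes the forecast nearly constant.

\begin{proposition}\label{prop:clock}
Let $P$ be a clock with at most $K$ states, and let $\omega$ be the uniform distribution on the cycle that it eventually enters. Then $\TV(R_s(m),\omega)\le 2Ks$ for every state $m$ that the clock visits.
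\end{proposition}
\begin{proof}
We have $\Pr[A_s\le K]\le Ks$. Given $A_s>K$, the state lies on the cycle, and the probabilities of any two states of the cycle have ratio at least $(1-s)^K\ge1-Ks$. This conditional law is at least $(1-Ks)\omega$ pointwise, so it is within $Ks$ of $\omega$.
\end{proof}

For randomized devices no single delay has this effect. A two-state device that switches with probability $s$ keeps the two rows of $R_s$ at distance about $1/3$, however small $s$ is. Anagnostides, Daskalakis, Farina, Golowich, Sandholm, and Zhang~\cite{ADFGSZ26} met the same obstacle in their study of correlated equilibria, and we use their solution. They run copies of a map at geometrically separated speeds, all driven by one Markov chain. The entropy of the chain after a geometric delay increases with the delay and never exceeds $\log K$. Among $O(\log K)$ scales there is consequently one at which it hardly grows.

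Their hardness theorem cannot be applied as a black box. It needs accuracy inverse polynomial in $K$, and it evaluates a whole circuit at one state of the chain, whereas our device moves between any two gates. Two further observations give constant accuracy. First, a waiting state makes the game itself compute $R_s$, so no errors accumulate during the delay. Second, a small entropy increment makes the \emph{rows} of $R_s$ close in total variation (Lemma~\ref{lem:settled}). This controls all the coordinates of the forecast at once, so we can use a circuit problem that is hard in the $\ell_\infty$ norm.

\paragraph{Fixed discount factors.} If $\gamma$ is fixed, the game cannot wait, and the players have to maintain the forecast themselves. We use a version of matching pennies in which every coarse correlated equilibrium sets one player's mixing probability to an affine function of the other player's continuation value. This implements the recursion $y=P((1-s)y+sx)$, whose solution is $R_sx$. Giving each variable its own pair of players, in place of its own state, leaves a single nonabsorbing state. An automaton then has nothing to observe, which gives Main Theorem~\ref{th:public}.

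\subsection{Further related work}

\paragraph{Stationary equilibria.} The closest results are those of Daskalakis, Golowich, and Zhang~\cite{DGZ23} and Jin, Muthukumar, and Sidford~\cite{JMS23}, from whom we take the idea of building gates from comparisons of continuation values. Farina, Kontogiannis, Panageas, and Pollatos~\cite{FKPP26} recently proved hardness of stationary coarse correlated equilibria in games with a single controller. All of these treat $K=1$; our theorems allow every $K$, at the price of a longer horizon or a smaller error. Hansen and Nie~\cite{HN25} placed stationary equilibria of two-player turn-based games in \PPAD, so the problems in Main Theorem~\ref{th:turn} are \PPAD-complete.

\paragraph{Hardness with history-dependent strategies.} Borgs et al.~\cite{BCIKMP10} showed that Nash equilibria of three-player repeated games are hard to find despite the folk theorem. Foster, Golowich, and Kakade~\cite{FGK23} and, for discounted games, Yorulmaz, Aydin, and Ba\c sar~\cite{YAB26} proved hardness for sparse mixtures of independent policies. These arguments ultimately extract a Nash equilibrium of a simultaneous-move stage game. They do not apply when the policy may correlate actions within a stage, or when the game is turn-based.

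\paragraph{Public randomness and self-generation.} Public signals are a standard tool for proving existence in stochastic games~\cite{DGMM94}. Solan and Vieille~\cite{SV02} study more general devices that ignore the play but send private signals. The continuation payoffs of a perfect public equilibrium form a \emph{self-generating set} in the sense of Abreu, Pearce, and Stacchetti~\cite{APS90}. Main Theorem~\ref{th:public} says that a small self-generating set, together with the play that supports it, is hard to find. Such sets are a game-theoretic counterpart of the fixed sets of~\cite{ADFGSZ26}.

\section{Preliminaries}

For a stochastic matrix $R$, we write $R(m)$ for its $m$th row and $(Rx)(m)=\E_{m'\sim R(m)}x(m')$. Total variation distance is denoted by $\TV$, and entropies use natural logarithms. We write $a=b\pm c$ for $|a-b|\le c$, and $\clip$ for the projection of $\mathbb R$ onto $[0,1]$. Throughout, $\delta=1/100$.

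\subsection{Stochastic games and devices}

A stochastic game has a finite state set $S$, finite action sets, rewards in $[0,1]$, transition probabilities, and a discount factor $\gamma=1-1/H$. All numbers are rational and written in binary. A player's payoff is $1-\gamma$ times the expected discounted sum of that player's rewards, so it lies in $[0,1]$. The game is \emph{turn-based} if at most one player has a choice in each state.

A device consists of a stochastic matrix $P$ on $[K]$ and an initial distribution $\mu_0$. It is a clock if both are deterministic. A policy assigns a distribution $\pi(v,m)$ over action profiles to each game state $v$ and device state $m$. At each step a profile is drawn from $\pi(v,m)$, the game makes its transition, and the device independently moves according to $P$. Let $V_p(v,m)$ be the payoff of player $p$ from $(v,m)$. A deviating player may use the past and the current pair $(v,m)$, but not the current draw.

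\begin{definition}
A device and a policy form an \emph{$\eps$-perfect equilibrium} if no player can gain more than $\eps$ by deviating from any pair $(v,m)$. They form an \emph{$\eps$-equilibrium from $v_0$} if no player can gain more than $\eps$ when play starts at $v_0$ with $m\sim\mu_0$.
\end{definition}

Let $\reg_p(v,m)$ be the most that $p$ can gain at $(v,m)$ by playing a fixed action once and following the policy afterwards. In an $\eps$-perfect equilibrium, all of these \emph{one-step regrets} are at most $\eps$.

Devices and policies are listed explicitly. Each of our reductions builds its game in time polynomial in the source instance, $\log K$, and $\log H$. It recovers a solution in time polynomial in these quantities and the length of the equilibrium's description.

\subsection{Threshold circuits}

A \textsc{Pure-Circuit} instance has variables with values in $\{0,1,\bot\}$, each of which is the output of exactly one gate. A NOR gate must output $1$ if both of its inputs are $0$, and must output $0$ if some input is $1$. A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$, and if the input lies in $\{0,1\}$, then both outputs must equal it. Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM24} proved that finding an assignment that satisfies every gate is \PPAD-complete. We use a numerical version, similar to the threshold games of~\cite{PP21}.

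\begin{definition}
A \emph{threshold circuit} has nodes $[d]$. Each node $i$ has inputs $j(i)$ and $j'(i)$, possibly equal, a sign $\sigma_i\in\{\pm1\}$, and a threshold $\theta_i\in[1/4,2/3]$. Let
\[
L_i(y)=\sigma_i\left(\frac{y_{j(i)}+y_{j'(i)}}2-\theta_i\right).
\]
A \emph{solution} is a point $y\in[0,1]^d$ such that, for every $i$,
\[
L_i(y)\ge\tfrac1{12}\implies y_i\ge\tfrac56,\qquad L_i(y)\le-\tfrac1{12}\implies y_i\le\tfrac16.
\]
The circuit is \emph{bipartite} if its nodes are split into two sides and every node has its inputs on the other side.
\end{definition}

\begin{lemma}\label{lem:circuit}
Solving a bipartite threshold circuit is \PPAD-hard.
\end{lemma}
\begin{proof}
For each \textsc{Pure-Circuit} variable $i$, create a node $i$ on one side and a copy $\bar i$ on the other, with $L_{\bar i}(y)=y_i-1/2$. A NOR gate with inputs $j,j'$ and output $i$ gives $L_i(y)=1/4-(y_{\bar j}+y_{\bar j'})/2$. A PURIFY gate with input $j$ and outputs $i,i'$ gives $L_i(y)=y_{\bar j}-1/3$ and $L_{i'}(y)=y_{\bar j}-2/3$.

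Given a solution, read values at most $1/6$ as $0$, values at least $5/6$ as $1$, and all others as $\bot$. Copies preserve $0$ and $1$. At a NOR gate, two inputs equal to $0$ give $L_i\ge1/12$, and one input equal to $1$ gives $L_i\le-1/6$. At a PURIFY gate, the output $i$ is $1$ if $y_{\bar j}\ge1/2$, and the output $i'$ is $0$ otherwise. If the input is $0$, both forms are at most $-1/6$; if it is $1$, both are at least $1/6$. Every gate is therefore satisfied.
\end{proof}

\section{Self-fulfilling forecasts}

This section contains the part of the argument that does not involve games. Fix a threshold circuit, and a stochastic matrix $P$ on at most $K$ states with a stationary distribution $\mu$. The chain need not be irreducible or reversible. Define $R_s$ by \eqref{eq:R}, and note that $\mu R_s=\mu$.

We say that $x\in[0,1]^d$ \emph{responds} to $y\in[0,1]^d$ if, for every node $i$,
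\[
L_i(y)\ge\tfrac1{24}\implies x_i\ge1-\delta,\qquad L_i(y)\le-\tfrac1{24}\implies x_i\le\delta.
\]

\begin{definition}\label{def:forecast}
A \emph{self-fulfilling forecast at scale $s$} is a pair of maps $x,y$ from the states of $P$ to $[0,1]^d$ such that
\begin{enumerate}[label=(\alph*)]
\item $\|y(m)-(R_sx)(m)\|_\infty\le\delta$ for every $m$; and
\item $x(m)$ responds to $y(m)$ with probability at least $1-\delta$ over $m\sim\mu$.
\end{enumerate}
The scale $s$ is \emph{settled} if
\[
\E_{m\sim\mu,\ m'\sim R_s(m)}\TV\big(R_s(m),R_s(m')\big)\le\delta^2.
\]
\end{definition}

In words, at a settled scale the prediction made today agrees with the prediction that will be made when the delay is over. We use the scales
\begin{equation}\label{eq:scales}
s_\ell=\Lambda^{-\ell},\qquad\text{where }\Lambda=2/\delta^2\text{ and }\ell\in[r],\quad r=8\delta^{-4}\lceil\log_2K\rceil.
\end{equation}
For $K\ge2$, we have $1/s_r=K^{O(1)}$.

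\begin{theorem}\label{th:forecast}
Suppose that $(x^\ell,y^\ell)$ is a self-fulfilling forecast at scale $s_\ell$ for every $\ell\in[r]$, all with the same $P$ and $\mu$. Then $y^\ell(m)$ solves the circuit for some $\ell$ and $m$.
\end{theorem}

The theorem follows from the next two lemmas. In the first, the entropy identity and the choice of a scale by pigeonhole are from~\cite[Section~4]{ADFGSZ26}. We prove them again in our notation.

\begin{lemma}\label{lem:settled}
At least one of the scales $s_1,\dots,s_r$ is settled.
\end{lemma}
\begin{proof}
Let $h(s)$ be the expected entropy of the row $R_s(m)$ for $m\sim\mu$, so that $0\le h(s)\le\ln K$. Set $s_{r+1}=s_r/\Lambda$. By telescoping, there is an $\ell\in[r]$ such that $s=s_\ell$ and $t=s_{\ell+1}$ satisfy
\begin{equation}\label{eq:increment}
h(t)-h(s)\le\frac{\ln K}r\le\frac{\delta^4}8.
\end{equation}

We first relate the two delays. In each step, toss a coin that succeeds with probability $s$, and mark each success independently with probability $t/s$. The first success occurs at time $A_s$, and the first marked success at time $A_t$. Hence $A_t=A_s+B$, where $B$ is independent of $A_s$, equals $0$ with probability $t/s$, and is otherwise a fresh copy of $A_t$. In particular, the laws of $B$ and $B+A_s$ are within $t/s$ in total variation.

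Let $X_0,X_1,\dots$ be the chain started from $\mu$, independent of the delays. Given $X_0$, the row $R_t(X_0)$ is the expectation of the row $R_s(X_B)$. Also, $X_B\sim\mu$. The entropy of a mixture exceeds the mean entropy of its components by their mean divergence from the mixture, so
\[
h(t)-h(s)=\E\,\KL\big(R_s(X_B)\,\big\|\,R_t(X_0)\big).
\]
Pinsker's inequality, Jensen's inequality, and \eqref{eq:increment} give
\[
\E\,\TV\big(R_s(X_B),R_t(X_0)\big)\le\sqrt{\frac{h(t)-h(s)}2}\le\frac{\delta^2}4.
\]
The quantity inside this expectation lies in $[0,1]$. Replacing $B$ by $B+A_s$ therefore increases the expectation by at most $t/s=\delta^2/2$. Applying the triangle inequality through $R_t(X_0)$,
\[
\E\,\TV\big(R_s(X_B),R_s(X_{B+A_s})\big)\le\frac{\delta^2}4+\left(\frac{\delta^2}4+\frac{\delta^2}2\right)=\delta^2.
\]
The pair $(X_B,X_{B+A_s})$ has the law of $(m,m')$ in Definition~\ref{def:forecast}, so $s$ is settled.
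\end{proof}

\begin{lemma}\label{lem:round}
If $(x,y)$ is a self-fulfilling forecast at a settled scale $s$, then $y(m)$ solves the circuit for some $m$.
\end{lemma}
\begin{proof}
Draw $m\sim\mu$ and $m'\sim R_s(m)$. Call $m'$ \emph{good} if $\TV(R_s(m),R_s(m'))\le\delta$ and $x(m')$ responds to $y(m')$. The first condition fails with probability at most $\delta$, by Markov's inequality. So does the second, because $m'\sim\mu$. We can thus fix an $m$ for which $m'\sim R_s(m)$ is good with probability at least $1-2\delta$.

Every coordinate of $x$ takes values in $[0,1]$. Hence, for good $m'$, condition (a) gives
\[
\|y(m')-y(m)\|_\infty\le2\delta+\TV\big(R_s(m),R_s(m')\big)\le3\delta.
\]
Suppose that $L_i(y(m))\ge1/12$. Since $L_i$ is $1$-Lipschitz in $\ell_\infty$, every good $m'$ has $L_i(y(m'))\ge1/12-3\delta\ge1/24$, and so $x_i(m')\ge1-\delta$. Therefore,
\[
y_i(m)\ge(R_sx_i)(m)-\delta\ge(1-2\delta)(1-\delta)-\delta\ge\tfrac56.
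\]
In the same way, $L_i(y(m))\le-1/12$ implies $y_i(m)\le4\delta\le1/6$.
\end{proof}

\section{Hardness in turn-based games}

We now prove Main Theorem~\ref{th:turn}, with $\eps_0=10^{-9}$. Fix a bipartite threshold circuit, assign one side to each player, and take the scales in \eqref{eq:scales}. We choose $C$ large enough that $H\ge K^C$ implies
\begin{equation}\label{eq:horizon}
H\ge\frac3{\delta s_\ell}\quad\text{for every }\ell.
\end{equation}

\paragraph{The game.} Rewards are zero except at \emph{terminal} states. These are absorbing and pay the same rewards forever, so the value of a terminal state is its reward vector. For every $\ell\in[r]$ and $i\in[d]$, there is a \emph{gate state} $(\ell,i)$ and a \emph{waiting state}. At the gate state, the owner $p$ of node $i$ chooses $a\in\{0,1\}$. One of the two actions is \emph{probing}: it is $1$ if $\sigma_i=1$, and $0$ otherwise. The other is \emph{safe}. Let $p'$ denote the other player.
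\begin{itemize}
\item The safe action leads to a terminal state that pays $\delta\theta_i$ to $p$ and $a$ to $p'$.
\item With probability $1-\delta$, the probing action leads to a terminal state that pays $0$ to $p$ and $a$ to $p'$. With probability $\delta$, it starts a \emph{probe}.
\item In each step of a probe, including the first, play moves with probability $s_\ell$ to $(\ell,j)$, where $j$ is a uniformly random input of $i$. Otherwise it moves to, or stays in, the waiting state of $(\ell,i)$.
\end{itemize}
A probe thus reaches an input gate after $A_{s_\ell}$ steps. Finally, there is an initial state $v_0$. In each step, play moves from $v_0$ to a uniformly random gate state with probability $1/H$, and otherwise stays there. The game has $O(d\log K)$ states.

Fix any device $(P,\mu_0)$ with at most $K$ states, and any policy. Let $x_i^\ell(m)$ be the probability of action $1$ at $(\ell,i)$ in device state $m$, and let $y^\ell=R_{s_\ell}x^\ell$. We can compute every $y^\ell(m)$ by solving linear systems, and test whether it solves the circuit. It therefore suffices to show that one of them does. Write $\reg(\ell,i,m)\ge0$ for the one-step regret of the owner of $(\ell,i)$.

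\begin{claim}\label{cl:gate}
If $x^\ell(m)$ does not respond to $y^\ell(m)$, then $\reg(\ell,i,m)>2\delta^3$ for some $i$.
\end{claim}
\begin{proof}
At any gate $(\ell,j)$, the player who does not move receives the chosen action as a terminal payoff after one step, except with probability at most $\delta$. All values lie in $[0,1]$. In device state $m'$, that player's value is hence $x^\ell_j(m')\pm(\delta+1/H)$.

Now let $p$ own node $i$, and write $s=s_\ell$. The safe action is worth $\gamma\delta\theta_i=\delta(\theta_i\pm1/H)$ to $p$. The probing action is worth
\[
\delta\,\E\big[\gamma^{A_s}\,V_p((\ell,j),X_{A_s})\big],
\]
where $j$ is a random input of $i$ and $X$ is the device started at $m$. The circuit is bipartite, so $p$ does not move at $(\ell,j)$. Moreover, $\E[1-\gamma^{A_s}]\le1/(Hs)$. The probing action is therefore worth
\[
\delta\left(\frac{y^\ell_{j(i)}(m)+y^\ell_{j'(i)}(m)}2\pm\Big(\delta+\frac1H+\frac1{Hs}\Big)\right).
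\]
By \eqref{eq:horizon}, the value of action $1$ minus that of action $0$ is $\delta\big(L_i(y^\ell(m))\pm2\delta\big)$.

If the response condition fails at $i$, then $|L_i(y^\ell(m))|\ge1/24>4\delta$. One action is then worse than the other by more than $2\delta^2$, and it is played with probability more than $\delta$.
\end{proof}

\subsection{Perfect equilibria}

\begin{proof}[Proof of Main Theorem~\ref{th:turn}(i)]
In an $\eps_0$-perfect equilibrium, every one-step regret is at most $\eps_0<2\delta^3$. By Claim~\ref{cl:gate}, $x^\ell(m)$ responds to $y^\ell(m)$ for all $\ell$ and $m$. Each $(x^\ell,y^\ell)$ is thus a self-fulfilling forecast for any stationary distribution of $P$, and Theorem~\ref{th:forecast} applies.
\end{proof}

\subsection{Equilibria from the initial state}

The device may now be far from stationarity throughout the horizon. We deal with this by applying Theorem~\ref{th:forecast} to a version of the device that occasionally restarts.

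\begin{proof}[Proof of Main Theorem~\ref{th:turn}(ii)]
Consider an $\eps$-equilibrium from $v_0$, with $\eps=\eps_0/|S|$. Set $t=1-\gamma^2\le2/H$ and $\nu=\mu_0R_t$. The first gate is reached after $A=A_{1/H}$ steps, and $\Pr[A=k]=(1-\gamma)\gamma^{k-1}$. For the device $X$ started from $\mu_0$ and any function $\phi$,
\[
\E\big[\gamma^A\phi(X_A)\big]=\gamma(1-\gamma)\sum_{k\ge1}(1-t)^{k-1}\mu_0P^k\phi=\frac\gamma{1+\gamma}\E_{m\sim\nu}\phi(m).
\]
The factor $\gamma/(1+\gamma)$ is at least $1/3$. Consider the deviation in which a player takes the best action at the first gate, if that player owns it, and otherwise follows the policy. It gains at most $\eps$. Adding over the two players,
\[
\frac1{3dr}\sum_{\ell,i}\ \E_{m\sim\nu}\reg(\ell,i,m)\le2\eps.
\]
Since $dr\le|S|$, the sum is at most $6\eps_0$. By Claim~\ref{cl:gate} and Markov's inequality, for each $\ell$ the probability under $\nu$ that $x^\ell(m)$ fails to respond to $y^\ell(m)$ is at most $3\eps_0/\delta^3<\delta$.

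Let $P'$ be the chain that follows $P$ with probability $1-t$, and otherwise jumps to a state drawn from $\mu_0P$. By \eqref{eq:R}, $\nu=t\mu_0P+(1-t)\nu P$, so $\nu$ is stationary for $P'$. Let $R'_s$ be defined from $P'$ as in \eqref{eq:R}. The two chains can be coupled until the first jump, which gives
\begin{equation}\label{eq:restart}
\TV\big(R'_s(m),R_s(m)\big)\le t\,\E A_s\le\frac2{Hs}\quad\text{for every }m.
\end{equation}
For $s=s_\ell$, this is at most $\delta$ by \eqref{eq:horizon}. Hence each $(x^\ell,y^\ell)$ is a self-fulfilling forecast for $P'$ and $\nu$, and Theorem~\ref{th:forecast} applies.
\end{proof}

\subsection{Clocks}

It remains to prove the last sentence of Main Theorem~\ref{th:turn}. Use the same game with $r=1$ and the single scale $s=\delta^2/(8K)$. Suppose that $H\ge8/(\delta^2s)=64K/\delta^4$, which implies \eqref{eq:horizon}. By Proposition~\ref{prop:clock}, the rows of $R_s$ at all visited states are within $\delta^2/4$ of $\omega$. By \eqref{eq:restart}, the corresponding rows of $R'_s$ are within $\delta^2/2$ of $\omega$. The scale $s$ is therefore settled both for $(P,\omega)$ and for $(P',\nu)$. Both proofs above now go through with Lemma~\ref{lem:round} in place of Theorem~\ref{th:forecast}. \qed

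\begin{remark}[No bound on the device]\label{rem:unbounded}
Take $K=2^d$, so that $\log H=O(d)$ suffices and the game has polynomial size. A device with at most $K$ states yields a solution as above. A larger device has a description so long that we can solve the original \textsc{Pure-Circuit} instance by exhaustive search, in time polynomial in that description. The same argument applies to Main Theorems~\ref{th:fixed} and~\ref{th:public} when $\eps$ is given in binary, or is zero.
\end{remark}

\begin{remark}[No discounting]\label{rem:undiscounted}
Delete $v_0$. The remaining game reaches a terminal state with probability one, however it is played. If each payoff is the undiscounted terminal reward, then the proof of part (i) holds with $1/H$ replaced by $0$.
\end{remark}

\section{Hardness at a fixed discount factor}

We now fix $\gamma$ and prove Main Theorems~\ref{th:fixed} and~\ref{th:public}. Both games implement the same network of affine gates, which we describe first.

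\paragraph{A network that maintains forecasts.} For every $\ell\in[r]$ and $i\in[d]$, the network has a \emph{memory cell} and a \emph{switch cell}. Each cell $u$ has a distribution $D_u$ over cells and two coefficients $\lambda_u,c_u$. To \emph{sample} $(\ell,i)$ means to choose its memory cell with probability $1-s_\ell$, and its switch cell otherwise.
\begin{itemize}
\item For the memory cell of $(\ell,i)$, the distribution $D_u$ samples $(\ell,i)$. Its coefficients are $\lambda_u=1$ and $c_u=0$.
\item For the switch cell of $(\ell,i)$, the distribution $D_u$ samples $(\ell,j)$ for a uniformly random input $j$ of $i$. Its coefficients are $\lambda_u=24\sigma_i$ and $c_u=1/2-24\sigma_i\theta_i$.
\end{itemize}
In both cases, $|\lambda_u|\le24$ and $|c_u|\le17$.

\begin{claim}\label{cl:network}
Let $P$ be a stochastic matrix on at most $K$ states, and let $\xi\le\delta s_r$. Suppose that numbers $\beta_u(m)\in[0,1]$ satisfy
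\begin{equation}\label{eq:network}
\beta_u(m)=\clip\Big(c_u+\lambda_u\E_{u'\sim D_u}(P\beta_{u'})(m)\Big)\pm\xi
\end{equation}
for all $u$ and $m$. Then, for some $\ell$ and $m$, the values of the memory cells of layer $\ell$ at $m$ solve the circuit.
\end{claim}
\begin{proof}
Fix $\ell$ and write $s=s_\ell$. Let $y$ and $x$ be the values of the memory and switch cells in this layer, and let $z=(1-s)y+sx$. The memory equations give $y=Pz+e$, with $\|e(m)\|_\infty\le\xi$ for every $m$. By \eqref{eq:R}, this rearranges to
\[
(I-(1-s)P)(y-R_sx)=e.
\]
The inverse of $I-(1-s)P$ is $1/s$ times a stochastic matrix. Hence $\|y(m)-(R_sx)(m)\|_\infty\le\xi/s\le\delta$.

The switch equations give $x_i(m)=\clip\big(1/2+24L_i((Pz)(m))\big)\pm\xi$. If $L_i(y(m))\ge1/24$, then the argument of $\clip$ is at least $3/2-24\xi\ge1$, so $x_i(m)\ge1-\delta$. The case $L_i(y(m))\le-1/24$ is symmetric. Every layer is thus a self-fulfilling forecast, and Theorem~\ref{th:forecast} applies.
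\end{proof}

\paragraph{Computing with matching pennies.} Gadgets that do arithmetic by making a player indifferent are standard for Nash equilibria~\cite{DGP09}. We need one that also works for coarse correlated equilibria. A \emph{reader} chooses $a\in\{0,1\}$ and a \emph{writer} chooses $b\in\{0,1\}$. For a real parameter $g$, their payoffs are $a(g-b)$ and $b(a-1/2)$, respectively.

\begin{claim}\label{cl:pennies}
If neither player can gain more than $\eta$ by switching from a joint distribution of $(a,b)$ to a fixed action, then $\E b=\clip(g)\pm4\eta$.
\end{claim}
\begin{proof}
Let $\alpha=\E a-1/2$ and $\beta=\E b$, and write $w_+=\max\{w,0\}$. The two incentive conditions are
\[
\E[a(g-b)]\ge(g-\beta)_+-\eta,\qquad\E[b(a-1/2)]\ge\alpha_+-\eta.
\]
Their left sides add up to $\alpha g+(g-\beta)/2$. Therefore,
\[
\frac{|g-\beta|}2\le2\eta+\alpha g-\alpha_+\le2\eta+\frac{|g-\clip(g)|}2,
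\]
where we used $\alpha\clip(g)\le\alpha_+$ and $|\alpha|\le1/2$. Since $\beta\in[0,1]$, we have $|g-\beta|=|g-\clip(g)|+|\clip(g)-\beta|$, and the claim follows.
\end{proof}

For the rest of the section, let $\eta=\delta s_r/10^4=K^{-O(1)}$. We describe rewards in $[-2,2]$ and work with the unnormalized discounted sums, denoted by $U$. Mapping every reward $w$ to $(w+2)/4$ and normalizing multiplies all regrets by $(1-\gamma)/4$.

\subsection{Two players}

\begin{proof}[Proof of Main Theorem~\ref{th:fixed}]
The states are the cells of the network and an absorbing sink with zero rewards. At every cell $u$, the same player is the reader, and the other is the writer. Their rewards are
\[
b+\gamma\eta\,a(c_u-b)\qquad\text{and}\qquad b(a-1/2).
\]
With probability $\eta(24+\lambda_ua)\in[0,48\eta]$, play moves to a cell drawn from $D_u$. Otherwise it moves to the sink. Only the reader affects the transitions.

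Consider an $\eps$-perfect equilibrium with $\eps=\gamma(1-\gamma)\eta^2/4=K^{-O(1)}$. Its unnormalized one-step regrets are at most $\gamma\eta^2$. Let $\beta_u(m)$ be the probability that $b=1$ at $(u,m)$, and let $U(u,m)$ be the reader's value. We have $|U|\le2/(1-48\eta)\le4$, and hence
\begin{equation}\label{eq:value}
U(u,m)=\beta_u(m)\pm(18\eta+4\cdot48\eta)=\beta_u(m)\pm210\eta.
\end{equation}
Up to terms that do not involve $a$, the reader's reward plus continuation value at $(u,m)$ is $\gamma\eta\,a(g-b)$, where
\[
g=c_u+\lambda_u\E_{u'\sim D_u,\ m'\sim P(m)}U(u',m').
\]
The writer's continuation value does not involve $b$. Thus Claim~\ref{cl:pennies} applies, and $\beta_u(m)=\clip(g)\pm4\eta$. Substituting \eqref{eq:value} in $g$ gives \eqref{eq:network} with
\[
\xi=(4+24\cdot210)\eta\le\delta s_r.
\]
By Claim~\ref{cl:network}, we find a solution by testing every layer and every device state.
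\end{proof}

\subsection{Perfect public equilibria}

Suppose now that actions are unobserved, so that the public history is the sequence of game states. A \emph{public automaton} is like a device, except that the law of its next state may also depend on the next game state. It prescribes a distribution over action profiles at every pair of states. We allow any representation of these distributions from which marginals can be computed, such as a mixture of product distributions. The automaton plays an \emph{$\eps$-perfect public equilibrium} if no player can gain more than $\eps$ by deviating from any pair of states. Rewards and transition probabilities are given as polynomials in the actions.

\begin{proof}[Proof of Main Theorem~\ref{th:public}]
The game has one live state and a sink with zero rewards. Every cell $u$ has its own reader and writer, with actions $a_u$ and $b_u$, so there are $n=4dr$ players. In the live state, their rewards are
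\[
\E_{u'\sim D_u}b_{u'}+\frac{\gamma\eta}n\,a_u(c_u-b_u)\qquad\text{and}\qquad b_u(a_u-1/2).
\]
Play stays in the live state with probability $\frac\eta n\sum_u(24+\lambda_ua_u)\in[0,48\eta]$.

As long as play stays there, the automaton receives the same observation in every step. It therefore follows a fixed stochastic matrix $P$ on at most $K$ states.

Consider an $\eps$-perfect public equilibrium with $\eps=\gamma(1-\gamma)\eta^2/(4n)$. Its unnormalized one-step regrets are at most $\gamma\eta^2/n$. Let $\beta_u(m)$ be the probability that $b_u=1$ in automaton state $m$, and let $U_u(m)$ be the value of the reader of $u$. As in \eqref{eq:value},
\[
U_u(m)=\E_{u'\sim D_u}\beta_{u'}(m)\pm210\eta.
\]
Up to terms that do not involve $a_u$, this reader's reward plus continuation value is $\frac{\gamma\eta}n\,a_u(g-b_u)$, where $g=c_u+\lambda_u(PU_u)(m)$. The writer's continuation value does not involve $b_u$. Claim~\ref{cl:pennies}, applied to the marginal law of $(a_u,b_u)$, gives $\beta_u(m)=\clip(g)\pm4\eta$. We again obtain \eqref{eq:network} with $\xi\le\delta s_r$, and Claim~\ref{cl:network} completes the proof.
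\end{proof}

\section*{AI Disclosure}

This paper, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\begin{thebibliography}{99}

\bibitem{APS90} D.~Abreu, D.~Pearce, and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica}, 1990.

\bibitem{ADFGSZ26} I.~Anagnostides, C.~Daskalakis, G.~Farina, N.~Golowich, T.~Sandholm, and B.~H. Zhang. Fixed sets and the hardness of computing correlated equilibria. arXiv:2610.28141, 2026.

\bibitem{Aza81} C.~Azariadis. Self-fulfilling prophecies. \emph{Journal of Economic Theory}, 1981.

\bibitem{BCIKMP10} C.~Borgs, J.~Chayes, N.~Immorlica, A.~T. Kalai, V.~Mirrokni, and C.~Papadimitriou. The myth of the folk theorem. \emph{Games and Economic Behavior}, 2010.

\bibitem{CS83} D.~Cass and K.~Shell. Do sunspots matter? \emph{Journal of Political Economy}, 1983.

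\bibitem{DGP09} C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM Journal on Computing}, 2009.

\bibitem{DGZ23} C.~Daskalakis, N.~Golowich, and K.~Zhang. The complexity of Markov equilibrium in stochastic games. In \emph{COLT}, 2023.

\bibitem{DFHM24} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 2024.

\bibitem{DGMM94} D.~Duffie, J.~Geanakoplos, A.~Mas-Colell, and A.~McLennan. Stationary Markov equilibria. \emph{Econometrica}, 1994.

\bibitem{FKPP26} G.~Farina, A.~Kontogiannis, I.~Panageas, and V.~Pollatos. The complexity of computing coarse correlated equilibria in Markov games with a single controller. arXiv:2607.10897, 2026.

\bibitem{Fin64} A.~M. Fink. Equilibrium in a stochastic $n$-person game. \emph{Journal of Science of the Hiroshima University}, 1964.

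\bibitem{FGK23} D.~J. Foster, N.~Golowich, and S.~M. Kakade. Hardness of independent learning and sparse equilibrium computation in Markov games. In \emph{ICML}, 2023.

\bibitem{FLM94} D.~Fudenberg, D.~Levine, and E.~Maskin. The folk theorem with imperfect public information. \emph{Econometrica}, 1994.

\bibitem{HN25} K.~A. Hansen and X.~Nie. On the complexity of stationary Nash equilibria in discounted perfect information stochastic games. Preprint, 2025.

\bibitem{JMS23} Y.~Jin, V.~Muthukumar, and A.~Sidford. The complexity of infinite-horizon general-sum stochastic games. In \emph{ITCS}, 2023.

\bibitem{PP21} C.~Papadimitriou and B.~Peng. Public goods games in directed networks. In \emph{EC}, 2021.

\bibitem{PR08} C.~H. Papadimitriou and T.~Roughgarden. Computing correlated equilibria in multi-player games. \emph{Journal of the ACM}, 2008.

\bibitem{Sha53} L.~S. Shapley. Stochastic games. \emph{Proceedings of the National Academy of Sciences}, 1953.

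\bibitem{SV02} E.~Solan and N.~Vieille. Correlated equilibrium in stochastic games. \emph{Games and Economic Behavior}, 2002.

\bibitem{YAB26} A.~E. Yorulmaz, U.~Aydin, and T.~Ba\c sar. Independent reinforcement learning in discounted Markov games. arXiv:2609.00504, 2026.

\bibitem{ZGL05} M.~Zinkevich, A.~Greenwald, and M.~L. Littman. Cyclic equilibria in Markov games. In \emph{NIPS}, 2005.

\end{thebibliography}

\end{document}
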